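\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sv}{\mathcal S}
\newcommand{\Iv}{\mathcal I}
\newcommand{\Sm}{\widehat{\mathcal S}}
\newcommand{\Imr}{\widehat{\mathcal I}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem*{probA}{Problem A}
\newtheorem*{probB}{Problem B}
\newtheorem*{probC}{Problem C}
\numberwithin{equation}{section}

\begin{document}

\title{Hall's problems for associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a noncommutative polynomial and $A$ an associative algebra. Jespers, Riley and Shahada asked when a finite-dimensional verbal subspace of $f$ in $A$ generates a finite-dimensional ideal, and when a marginal subspace of finite codimension contains an ideal of finite codimension. We prove that both hold for every $f$, over every field, if $A$ is finitely generated. Without finite generation both fail over every field, even for outer Lie commutators. For each of the two properties, we characterize the multilinear polynomials that have it in all algebras by a finite linear condition. This settles the case of standard polynomials in characteristic zero. Finally, we show that a finite-dimensional verbal subspace need not force a marginal subspace of finite codimension in a finitely generated algebra, but that it does in a Noetherian algebra of characteristic zero.
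\end{abstract}

\maketitle

\section{Verbal subspaces and the ideals they generate}

All algebras are associative algebras over a field $K$, and they need not have an identity element. We write $A_1$ for the unital hull of $A$. Polynomials in the free algebra $K\langle X\rangle$ have zero constant term.

\begin{defi}
Let $A$ be an algebra and let $f\in K\langle X\rangle$. The {\em verbal subspace} $\Sv_A(f)$ is the span of the values of $f$ in $A$, and the {\em verbal ideal} $\Iv_A(f)$ is the ideal they generate. The polynomial $f$ is {\em ideally concise} if $\dim\Sv_A(f)<\infty$ implies $\dim\Iv_A(f)<\infty$ in every algebra $A$.
\end{defi}

These notions come from Jespers, Riley and Shahada \cite{JRS}, who posed three problems about them and their duals. We keep their labels. The main part of the first reads as follows.

\begin{probA}
For which $A$ and $f$ does $\dim\Sv_A(f)<\infty$ imply $\dim\Iv_A(f)<\infty$? Is $f$ ideally concise whenever $K$ has characteristic zero or $f$ is linear in some indeterminate?
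\end{probA}

They proved that every polynomial of the form $[g(x_1,\dots,x_n),x_{n+1}]$ is ideally concise, and they settled the second question for group algebras. They also observed that $x^p$ is not ideally concise in characteristic $p$. Earlier, Lanski \cite{Lan} had shown that a finite higher commutator of a ring generates a finite ideal if it contains no nonzero nilpotent element.

Our first result needs no hypothesis on the polynomial or the field.

\begin{thm}\label{verbal}
Let $A$ be a finitely generated algebra over any field, and let $f$ be any polynomial. If $\Sv_A(f)$ is finite-dimensional, then so is $\Iv_A(f)$.
\end{thm}

A finite-dimensional verbal subspace of an arbitrary algebra is already the verbal subspace of a finitely generated subalgebra. As a by-product, therefore, it always generates a finite-dimensional subalgebra; this was proved in \cite{JRS} for sufficiently large fields.

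In characteristic zero we can describe the verbal ideal with no finiteness assumption at all.

\begin{thm}\label{bound}
Let $K$ have characteristic zero, let $f$ have degree $n$, and let $A$ be generated by a subspace $V$. Put $W=K+V+\dots+V^{n^2-1}$. Then
$$\Iv_A(f)=W\,\Sv_A(f).$$
In particular, if $A$ has $d$ generators, then
$$\dim\Iv_A(f)\le(1+d+\dots+d^{n^2-1})\dim\Sv_A(f).$$
\end{thm}

The dependence on $d$ cannot be removed. To say exactly when finite generation is needed, we look at the consequences of $f$ in the next degree.

\begin{defi}\label{spaces}
Let $f$ be multilinear of degree $n$, and let $P_{n+1}$ be the space of multilinear polynomials in $x_1,\dots,x_{n+1}$. The {\em consequence spaces} of $f$ are the following subspaces of $P_{n+1}$.
\begin{enumerate}
\item For each $j$, the space $O_j$ is spanned by all $x_jf(\cdots)$ and $f(\cdots)x_j$, where the arguments are the other $n$ indeterminates in any order.
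\item For $j<k$, the space $M_{jk}$ is spanned by all $f(\cdots)$ whose arguments, in any order, are one of $x_jx_k$, $x_kx_j$ together with the other $n-1$ indeterminates.
\end{enumerate}
A member of this list is {\em redundant} if it lies in the sum of all the other members.
\end{defi}

\begin{thm}\label{critA}
A multilinear polynomial $f$ of degree $n$ is ideally concise if and only if $O_{n+1}$ is redundant. If it is not, then there is an algebra $A$ with $A^{n+2}=0$ in which $\Sv_A(f)$ is a finite-dimensional subalgebra and $\Iv_A(f)$ is infinite-dimensional.
\end{thm}

Three families are left open in \cite{JRS}: the standard polynomials $s_n$, the Engel polynomials $[x,y,\dots,y]$, and the outer Lie commutators, that is, the multilinear Lie monomials. The last family includes the derived commutators $g_1=[x_1,x_2]$ and $g_k=[g_{k-1},g_{k-1}]$, where the two entries use disjoint indeterminates.

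\begin{thm}\label{famA}
\begin{enumerate}
\item Over any field, $g_k$ is not ideally concise for $k\ge2$.
\item In characteristic zero, $s_n$ is ideally concise if and only if $n$ is odd or $n=2$.
\item Over any field, every Engel polynomial is ideally concise.
\end{enumerate}
\end{thm}

Thus the second question in Problem A has a negative answer over every field. By \cite[Lemma 1.13]{JRS}, the polynomials with finite-dimensional verbal subspace in $A$ form a $T$-ideal when $A$ is finitely generated, but not in general. Note also that $g_2+x_5$ is trivially ideally concise. So ideal conciseness does not pass to homogeneous components, contrary to the `only if' part of \cite[Proposition 1.6]{JRS}, which we do not use.

These results are proved in Section 2. Section 3 establishes their duals for marginal subspaces (Theorems \ref{marginal}, \ref{critB} and \ref{famB}). Section 4 treats the third problem of \cite{JRS}, which compares the two kinds of subspace.

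The problems are modelled on P.~Hall's questions about verbal and marginal subgroups \cite{PH}. Hall's conjecture that a word with finitely many values has a finite verbal subgroup was disproved by Ivanov \cite{Iva}. Stewart \cite{STW} carried the questions over to nonassociative algebras. Our positive results rest on making multiplication by an element integral over a ring of substitutions. This device goes back to Razmyslov and Zubrilin, and is familiar from work on Specht's problem; see \cite{KKR}. We need a form of it that works for inhomogeneous polynomials over small fields, and also a dual form.

\section{Proofs of the results on verbal ideals}

We begin with two elementary lemmas.

\begin{lem}\label{twosided}
Let $U$ be a subspace of an $A_1$-bimodule. If $A_1U$ and $UA_1$ are finite-dimensional, then so is $A_1UA_1$.
\end{lem}

\begin{proof}
Write $A_1U=b_1U+\dots+b_rU$. Then $A_1UA_1=\sum b_iUA_1$.
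\end{proof}

\begin{lem}\label{integral}
Let $F\subseteq L$ be fields and let $\lambda_1,\dots,\lambda_k\in L$. Each $\lambda_i$ is integral over the $F$-algebra generated by the products $g(\lambda_1)\cdots g(\lambda_k)$, where $g\in F[T]$ and $g(0)=1$.
\end{lem}

\begin{proof}
It suffices to show that a valuation ring $(\mathcal O,\mathfrak m)$ of $L$ containing this algebra contains each $\lambda_i$. Suppose that $\lambda_1\notin\mathcal O$. For nonconstant $g$ with $g(0)=1$ we have $g(\lambda_1)\notin\mathcal O$, so $g(\lambda_i)\in\mathfrak m$ for some $i$, and then $\lambda_i\in\mathcal O$. Among $k+1$ pairwise coprime choices of $g$, two give the same $i$. B\'ezout's identity now yields $1\in\mathfrak m$, a contradiction.
\end{proof}

The following notation records insertions of an element into a polynomial $h=\sum c_\mu\mu$. A monomial $\mu=x_{i_1}\cdots x_{i_d}$ of $h$ has {\em gaps} $0,\dots,d$, where gap $j$ comes after exactly $j$ letters. Put
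$$B_\mu=K[l_0,\dots,l_d],\qquad B=\prod_\mu B_\mu,\qquad l=(l_0)_\mu\in B.$$
Given $t\in A$ and a tuple $a$ of elements of $A$, define a linear map $\varepsilon_a:B\to A$ by sending $l_0^{e_0}\cdots l_d^{e_d}\in B_\mu$ to
$$c_\mu\, t^{e_0}a_{i_1}t^{e_1}\cdots a_{i_d}t^{e_d}.$$
An element of $B$ is integral over a unital subalgebra $R$ as soon as each of its components is integral over the corresponding projection of $R$: lift the monic equations to $R$ and multiply them together.

\begin{prop}\label{oneverbal}
For each polynomial $f$ there is an integer $N$ such that, for every algebra $A$ and every $t\in A$,
$$t^N\Sv_A(f)\subseteq\sum_{e=0}^{N-1}t^e\Sv_A(f).$$
\end{prop}

\begin{proof}
Take $h=f$. For $g\in K[T]$, let $P(g)\in B$ have $\mu$-component $g(l_0)\cdots g(l_{d-1})$, where $d=\deg\mu$. The map $P$ is multiplicative, so its values span a unital subalgebra $R$, and
$$\varepsilon_a(l^eP(g))=t^ef(g(t)a_1,g(t)a_2,\dots)\in t^e\Sv_A(f).$$
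By Lemma \ref{integral}, $l$ is integral over $R$. Apply $\varepsilon_a$ to an equation $l^N=\sum_{e<N}l^er_e$ with $r_e\in R$.
\end{proof}

To pass from a single element $t$ to the whole algebra, we use the following standard facts about a finitely generated unital PI-algebra; see \cite[Chapter 6]{Row}.
\begin{itemize}
\item It satisfies the ascending chain condition on prime ideals.
\item Every proper ideal $J$ contains a finite product of primes containing $J$. Indeed, there are finitely many primes minimal over $J$, and their intersection is nilpotent modulo $J$ by the Razmyslov--Kemer--Braun theorem.
\item If it is prime, then inverting its nonzero central elements gives a finite-dimensional central simple algebra over a field. If, in addition, its centre is algebraic over $K$, then it is finite-dimensional over $K$.
\end{itemize}

\begin{lem}\label{module}
Let $A$ be a finitely generated PI-algebra, and let $m$ be an element of a left $A_1$-module. If $K[t]m$ is finite-dimensional for every $t\in A$, then $A_1m$ is finite-dimensional.
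\end{lem}

\begin{proof}
The hypothesis extends to all $t\in A_1$. Suppose that $M=A_1m$ is infinite-dimensional. Since $A$ is finitely generated, submodules of finite codimension in $M$ are finitely generated. By Zorn's lemma we may therefore pass to a quotient and assume that $M$ is infinite-dimensional while every nonzero submodule has finite codimension.

Some product of primes of $A_1$ is zero, so some prime annihilates a nonzero submodule of $M$. Choose a maximal such prime $\mathfrak p$, annihilating $M'\ne0$. By the second fact above, no larger ideal annihilates a nonzero submodule. Hence nonzero central elements of $R=A_1/\mathfrak p$ act injectively on $M'$, and $M'$ embeds in a module over the central simple algebra $Q$ of fractions of $R$.

As $M'$ is finitely generated and infinite-dimensional, $R$ is infinite-dimensional. So $R$ has a central element $c$ that is transcendental over $K$. Since $M/M'$ is finite-dimensional, after replacing $c$ by a nonconstant polynomial in $c$ we can choose a preimage $\tilde c\in A_1$ with $\tilde cM\subseteq M'$. Now $K[c]\tilde cm$ is finite-dimensional and $M'$ is torsion-free over $K[c]$, so $\tilde cm=0$.

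Choose $u\in A_1$ with $0\ne um\in M'$, and put $t_k=\tilde c^k+u$ for $k\ge1$. Then $t_km=um$, so $p_k(t_k)um=0$ for some nonzero $p_k\in K[T]$. Thus $p_k(c^k+u)$ is not invertible in $Q$. It follows that $c^k+\lambda$ is algebraic over $K$ for some root $\lambda$ of the minimal polynomial of $u$ over the centre of $Q$. Two different values $k,k'$ give the same root. Then $c^k-c^{k'}$ is algebraic over $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{verbal}]
We may assume that $f\ne0$. Then $A$ is a PI-algebra, since a standard polynomial of large degree vanishes on the values of $f$ \cite[Lemma 1.12]{JRS}. By Proposition \ref{oneverbal}, $K[t]\Sv_A(f)$ is finite-dimensional for every $t\in A$. By Lemma \ref{module}, $A_1\Sv_A(f)$ is finite-dimensional. The same argument in the opposite algebra applies to $\Sv_A(f)A_1$, and Lemma \ref{twosided} completes the proof.
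\end{proof}

For Theorem \ref{bound}, let $E(t_1,\dots,t_n)=\sum_\pi t_{\pi(1)}\cdots t_{\pi(n)}$ be the linearization of $t^n$. Razmyslov's form of the Nagata--Higman theorem \cite{Raz} says that, in characteristic zero, $x_1\cdots x_{n^2}$ lies in the $T$-ideal generated by $t^n$. Hence
\begin{equation}\label{NH}
x_1\cdots x_{n^2}\ \text{ is a linear combination of terms }\ uE(t_1,\dots,t_n)u',
\end{equation}
where each term is multilinear in $x_1,\dots,x_{n^2}$, the $t_i$ are nonempty words, and $u,u'$ are possibly empty words. Since $[u,E(t_1,\dots,t_n)]=\sum_iE(\dots,[u,t_i],\dots)$, we may require either every $u$ or every $u'$ to be empty.

\begin{proof}[Proof of Theorem \ref{bound}]
The space $S=\Sv_A(f)$ is the sum of the verbal subspaces of the linearizations of the homogeneous components of $f$. So we may assume that $f$ is multilinear, and then $S$ is a Lie ideal. We have
\begin{equation}\label{CH}
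\sum_{e\in\{0,1\}^n}(-1)^{|e|}\,t^{n-|e|}f(t^{e_1}a_1,\dots,t^{e_n}a_n)=0,
\end{equation}
where $|e|=\sum e_j$. Indeed, for a monomial beginning with $x_j$, the terms cancel in pairs on changing $e_j$. Linearizing in $t$ shows that $E(t_1,\dots,t_n)S$ lies in the sum of the spaces $t_{i_1}\cdots t_{i_k}S$, with $0\le k<n$ and distinct indices. By \eqref{NH}, with every $u'$ empty, $V^{n^2}S\subseteq WS$. Therefore $WS=A_1S$. This is a two-sided ideal because $S$ is a Lie ideal.
\end{proof}

The counterexamples to Problems A and B come from one construction. Given a linear map $\Lambda$ from a free algebra $K\langle Y\rangle$ to a vector space, let $A_\Lambda$ be the quotient of $K\langle Y\rangle$ by the largest ideal inside $\ker\Lambda$. An element $p$ vanishes in $A_\Lambda$ precisely when $\Lambda(upu')=0$ for all possibly empty words $u,u'$.

\begin{proof}[Proof of Theorem \ref{critA}]
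Suppose that $O_{n+1}$ is redundant and that $S=\Sv_A(f)$ is finite-dimensional. For each value $v=f(a_1,\dots,a_n)$,
$$Av+vA\subseteq S+\sum_{j=1}^n(a_jS+Sa_j).$$
Thus $A_1S$ and $SA_1$ are finite-dimensional, and Lemma \ref{twosided} applies.

Otherwise, there is a linear form $\lambda$ on $P_{n+1}$ that is nonzero on $O_{n+1}$ and vanishes on the other consequence spaces. Let $Y=\{b_1,\dots,b_n,m_1,m_2,\dots\}$, and take linearly independent vectors $v_1,v_2,\dots$. Define
$$\Lambda(p(b_1,\dots,b_n,m_i))=\lambda(p)v_i\qquad(p\in P_{n+1}),$$
and let $\Lambda$ vanish on all other words. Put $A=A_\Lambda$, so that $A^{n+2}=0$. By the choice of $\lambda$, a value of $f$ on words vanishes in $A$ unless these words are $b_1,\dots,b_n$ in some order. Hence $\Sv_A(f)$ is finite-dimensional and has zero square. But $\Lambda$ factors through $A$ and maps $\Iv_A(f)$ onto the span of all the $v_i$.
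\end{proof}

\begin{proof}[Proof of Theorem \ref{famA}]
In parts (1) and (2) we use Theorem \ref{critA}, and write $m$ for the last indeterminate $x_{n+1}$.

(1) First let $k=2$. Let $\beta$ be a symmetric bilinear form on the free Lie algebra on $x_1,\dots,x_4,m$. By the Poincar\'e--Birkhoff--Witt theorem, there is a linear form $\lambda$ on the free associative algebra with $\lambda(vv')=\beta(v,v')$ for all Lie elements $v,v'$. Give $x_1,x_2,x_3,x_4$ the weights $\tau=1,0,-1,0$, respectively. For an ordering $(a,b,c,d)$ of $x_1,\dots,x_4$ with sign $\epsilon$, put
$$\beta([a,b],[c,[d,m]])=\epsilon\,\tau(d),\qquad
\beta(m,[[a,b],[c,d]])=\epsilon\,(\tau(c)+\tau(d)).$$
The first rule is consistent because $[c,[d,m]]$ and $[d,[c,m]]$ are independent. The second is consistent because the weights sum to zero, and the three commutators that occur up to sign are independent. Extend these rules to a symmetric form that vanishes on all other pairs of multihomogeneous components.

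Then $\lambda(O_j)=0$ for $j\le4$, while $\lambda(mg_2)=-1$. The spaces $M_{jk}$ are spanned by the elements $[u,[c,pq]]$, where $u=[a,b]$ and $a,b,c,p,q$ are the five indeterminates. The value of $\lambda$ on such an element is
$$\beta(q,[u,[c,p]])+\beta(p,[u,[c,q]])+\beta([c,p],[u,q])+\beta([c,q],[u,p]).$$
If $m=c$, all four terms vanish. If $m\in\{a,b\}$, the first two vanish and the last two cancel. If $m=q$, the second and fourth vanish. The first is $\epsilon(\tau(c)+\tau(p))$ and the third is $\epsilon(\tau(a)+\tau(b))$, where $\epsilon$ is the sign of $(a,b,c,p)$; so the sum is zero. The case $m=p$ is symmetric. Hence $O_5$ is not redundant.

Now let $k\ge3$ and $r=2^{k-1}$. Work in $M_r(K)$, with indices modulo $r$, and put $t=\sum_{i\text{ odd}}e_{ii}$. Let $\lambda$ be the trace of the evaluation
$$x_{2i+1}\mapsto e_{i,i+1},\quad x_{2i+2}\mapsto t\quad(0\le i<r),\qquad m\mapsto e_{00}.$$
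It vanishes on commutators, and so on every $M_{jk}$. In a nonzero evaluation of a spanning element of $O_j$, each of the $r$ innermost commutators must contain exactly one $e_{i,i+1}$, since diagonal matrices commute. For $j\le n$ the outside factor is therefore $t$. The value of $g_k$ is $[p,p']$, where $p$ shifts indices by the even number $r/2$ and so commutes with $t$. Thus $\tr(t[p,p'])=\tr([t,p]p')=0$. On the other hand,
$$\lambda(mg_k)=\pm\tr(e_{00}[e_{0,r/2},e_{r/2,0}])=\pm1.$$

(2) For any multilinear $f$, the commutator $[m,f]$ lies in $\sum M_{jk}$. For $n=2$ we also have $[x_1,x_2]m=[x_1,x_2m]-x_2[x_1,m]$. For odd $n$, expanding $s_{n+1}$ by its first letter and by its last letter gives $ms_n+s_nm\in\sum_{j\le n}O_j$. In both cases $O_{n+1}$ is redundant.

Let $n\ge4$ be even. For a monomial $w\in P_{n+1}$, let $\sgn(w)$ be its sign as a permutation. We shall use the following rule here and in Section 3.
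\begin{quote}
$(*)$ In a spanning element of $O_j$, the coefficient of each monomial $w$ that occurs is $\sgn(w)$, up to an overall sign. In a spanning element of $M_{jk}$ it is $(-1)^i\sgn(w)$, up to an overall sign, where $i$ is the number of arguments preceding the product.
\end{quote}
Define $\theta:P_{n+1}\to K[T]$ by $\theta(w)=\sgn(w)T^e$, where $e$ letters precede $m$ in $w$. Put $q=1+T^2+\dots+T^{n-2}$. For $j\le n$, rule $(*)$ shows that $\theta(O_j)$ consists of multiples of $(1+T)q$, and $\theta(M_{j,n+1})$ of multiples of $(1-T)q$. For a spanning element of $M_{jk}$ with $k\le n$, the coefficient of $T^e$ in its image is, up to a common factor,
$$\sum_{i=0}^{e-2}(-1)^i+\sum_{i=e+1}^{n-1}(-1)^i.$$
This is $-1$ for $e=0$, is $1$ for $e=n$, and is zero otherwise. So the image is a multiple of $T^n-1$, and hence of $q$. But $q$ does not divide $\theta(ms_n)=n!$. Hence $O_{n+1}$ is not redundant.

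(3) Let $e(x,y)=[x,y,\dots,y]$, with $n$ copies of $y$, and suppose that $S=\Sv_A(e)$ is finite-dimensional. Fix $a,b\in A$. The identity $e(xy,y)=e(x,y)y$ gives
$$e(a,b+c)\,c\in S+Sb\qquad(c\in A).$$
Let $U=\{c\in A: e(a,b)c\in S+Sb\}$. If $K$ is infinite, taking the part linear in $c$ shows that $U=A$. If $K$ is finite, then by the Chevalley--Warning theorem every subspace of dimension greater than $n\dim S$ contains some $c\ne0$ with $e(a,b+c)=e(a,b)$. Such a $c$ lies in $U$, so $U$ has finite codimension. In both cases $e(a,b)A$ is finite-dimensional. By symmetry so is $Ae(a,b)$, and Lemma \ref{twosided} applies.
\end{proof}

\section{Marginal subspaces and the ideals they contain}

We now turn to the dual notions of \cite{JRS}.

\begin{defi}
The {\em marginal subspace} $\Sm_A(f)$ consists of all $z\in A$ such that adding a scalar multiple of $z$ to one argument never changes a value of $f$. The {\em marginal ideal} $\Imr_A(f)$ is the largest ideal inside $\Sm_A(f)$. The polynomial $f$ is
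\begin{enumerate}
\item {\em marginally concise} if $\dim A/\Sm_A(f)<\infty$ implies $\dim A/\Imr_A(f)<\infty$ in every algebra $A$;
\item {\em marginally perfect} if $\Sm_A(f)$ is a subalgebra in every algebra $A$.
\end{enumerate}
\end{defi}

\begin{probB}
For which $A$ and $f$ does $\dim A/\Sm_A(f)<\infty$ imply $\dim A/\Imr_A(f)<\infty$? Is every polynomial marginally concise, or even marginally perfect?
\end{probB}

By a theorem of Lee and Liu, quoted as \cite[Theorem 3.3]{JRS}, every subalgebra of finite codimension contains an ideal of finite codimension. So marginally perfect polynomials are marginally concise. Several classes, including the derived commutators, are shown in \cite{JRS} to be marginally perfect. We also need two results of Stewart \cite{STW}. If $\Sm_A(f)$ has finite codimension, then $\Sv_A(f)$ is finite-dimensional. In characteristic zero, $\Sm_A(f)$ is a Lie ideal.

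\begin{thm}\label{marginal}
Let $f$ be any polynomial.
\begin{enumerate}
\item Let $A$ be a finitely generated algebra over any field. If $\Sm_A(f)$ has finite codimension, then so does $\Imr_A(f)$.
\item Under the hypotheses of Theorem \ref{bound},
$$\Imr_A(f)=\{z\in A: Wz\subseteq\Sm_A(f)\}.$$
In particular, if $A$ has $d$ generators, then
$$\dim A/\Imr_A(f)\le(1+d+\dots+d^{n^2-1})\dim A/\Sm_A(f).$$
\end{enumerate}
\end{thm}

The main step is a dual of Proposition \ref{oneverbal}, which we prove first under an additivity hypothesis.

\begin{lem}\label{additive}
Let $h(x,y_1,\dots,y_r)$ be a polynomial all of whose monomials involve $x$. There is an integer $N$ with the following property. Let $A$ be an algebra, let $t,z\in A$, and for $b\in A^r$ define
$$\Phi_b:K[T]\to A,\qquad \Phi_b(g)=h(g(t)z,b).$$
If every $\Phi_b$ is additive and vanishes in degrees less than $N$, then every $\Phi_b$ is zero.
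\end{lem}

\begin{proof}
We use the notation $B$, $l$ and $\varepsilon$ of Section 2. For a monomial $\mu$ of $h$, let $X_\mu$ be the set of gaps directly before an $x$, and let $Y_\mu$ be the set of gaps directly after some $y_i$. The least element of $X_\mu$ lies in $\{0\}\cup Y_\mu$. For $g\in K[T]$, put
$$P(g)=\Big(\prod_{j\in X_\mu}g(l_j)\Big)_\mu,\qquad Q(g)=\Big(\prod_{j\in Y_\mu}g(l_j)\Big)_\mu.$$
Both maps are multiplicative, and
\begin{equation}\label{eps}
\varepsilon_{(z,b)}\big(l^eQ(g')P(g)\big)=t^e\,\Phi_{bg'(t)}(g).
\end{equation}
Let $C$ be the unital subalgebra of $B$ generated by $l$ and all $Q(g)$. Let $R$ be generated by $C$ and all $P(g)$, and let $\mathfrak a$ be the ideal of $R$ generated by all $P(g+g')-P(g)-P(g')$.

We claim that $\sigma=P(T)$ is integral over $C$ modulo $\mathfrak a$. Suppose not. Then some prime $\mathfrak p\supseteq\mathfrak a$ of $R$ contains no monic polynomial in $\sigma$ over $C$. By Lemma \ref{integral}, the ring
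$$B'=\prod_\mu K[\,l_j: j\in\{0\}\cup X_\mu\cup Y_\mu\,]$$
is integral over $R$. So some prime of $B'$ lies over $\mathfrak p$. Let $L$ be its residue field. The map $B'\to L$ factors through a single factor $\mu$. The image $\bar\sigma$ of $\sigma$ is not integral over the image of $C$. Hence some valuation ring $(\mathcal O,\mathfrak m)$ of $L$ contains the image of $C$ but not $\bar\sigma$.

Let $\lambda_1,\dots,\lambda_k\in L$ be the images of the $l_j$ with $j\in X_\mu$, in increasing order of $j$. Since $\min X_\mu\in\{0\}\cup Y_\mu$, Lemma \ref{integral} gives $\lambda_1\in\mathcal O$. Since $\mathfrak a\subseteq\mathfrak p$, the map $g\mapsto\prod_ig(\lambda_i)$ is a unital ring homomorphism. Thus $\prod_ig(\lambda_i)=g(\bar\sigma)$ for all $g$ over the prime field $F$. Applying this to the reciprocal polynomial of $g$, and dividing by a power of $\bar\sigma=\prod_i\lambda_i\ne0$, we obtain
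$$\prod_ig(\lambda_i^{-1})=g(\bar\sigma^{-1})\in1+\mathfrak m\qquad(g\in F[T],\ g(0)=1).$$
By Lemma \ref{integral}, each $\lambda_i^{-1}$ lies in $\mathcal O$. Their residues $\nu_i$ satisfy $\prod_ig(\nu_i)=1$ for all such $g$. By the same lemma, they are algebraic over $F$. Moreover $\nu_1\ne0$, because $\lambda_1\in\mathcal O$. We can therefore choose $g$ with $g(0)=1$ and $g(\nu_1)=0$. This contradiction proves the claim.

So there is an $N$, depending only on $h$, with $\sigma^e\in\mathfrak a+\sum_{j<N}C\sigma^j$ for all $e$. If every $\Phi_b$ is additive, then $\varepsilon_{(z,b)}(\mathfrak a)=0$ by \eqref{eps}. For $\alpha\in K$, it follows that $\Phi_b(\alpha T^e)=\varepsilon_{(z,b)}(P(\alpha)\sigma^e)$ is a linear combination of elements $t^i\Phi_{b'}(\alpha T^j)$ with $j<N$. These are zero by hypothesis.
\end{proof}

\begin{prop}\label{onemarginal}
For each polynomial $f$ there is an integer $N$ such that, for every algebra $A$ and all $t,z\in A$,
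$$z,tz,\dots,t^{N-1}z\in\Sm_A(f)\quad\text{implies}\quad K[t]z\subseteq\Sm_A(f).$$
\end{prop}

\begin{proof}
Fix an indeterminate $x_i$ of $f$, and put $\Delta_yf=f(\dots,x_i+y,\dots)-f$. With new indeterminates $x,y_1,y_2,\dots$, set
$$h_k=\Delta_x\Delta_{y_1}\cdots\Delta_{y_k}f.$$
Every monomial of $h_k$ involves $x$, and $h_k=0$ for $k\ge\deg f$. Also $h_k$ vanishes whenever $x$ is evaluated in $\Sm_A(f)$. Choose $N$ as in Lemma \ref{additive} for all $i$ and $k$ at once.

Suppose that $z,\dots,t^{N-1}z\in\Sm_A(f)$. We show by descending induction on $k$ that $h_k$ vanishes whenever $x$ is evaluated in $K[t]z$. If this holds for $h_{k+1}$, then $h_k$ is additive in $x$ on $K[t]z$, because $\Delta_{u+v}-\Delta_u-\Delta_v=\Delta_u\Delta_v$. Lemma \ref{additive} then gives it for $h_k$. The case $k=0$, for all $i$, is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{marginal}]
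(1) We may assume that $f\ne0$. Since $\Sv_A(f)$ is finite-dimensional, $A$ is a PI-algebra. Make the dual space $A^*$ a bimodule by $(u\varphi u')(a)=\varphi(u'au)$. The annihilator $U\subseteq A^*$ of $\Sm_A(f)$ is finite-dimensional. For $t\in A$, Proposition \ref{onemarginal} shows that $UK[t]$ vanishes on the subspace
$$\{z: z,tz,\dots,t^{N-1}z\in\Sm_A(f)\},$$
which has finite codimension. So $UK[t]$ is finite-dimensional. By Lemma \ref{module} for right modules, $UA_1$ is finite-dimensional. By symmetry and Lemma \ref{twosided}, so is $A_1UA_1$. The annihilator of $A_1UA_1$ in $A$ is an ideal of finite codimension inside $\Sm_A(f)$.

(2) In characteristic zero, $z$ is marginal exactly when the derivative of $f$ in the direction $z$, in each argument, vanishes on $A$. Hence $\Sm_A(f)$ is the intersection of the marginal subspaces of the linearizations of the homogeneous components of $f$. So we may assume that $f$ is multilinear. The dual of \eqref{CH} is
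$$\sum_{e\in\{0,1\}^n}(-1)^{|e|}\,t^{e_1}f(t^{n-|e|}z,\,b_2t^{e_2},\dots,b_nt^{e_n})=0.$$
Here the terms of a monomial cancel on changing $e_j$ if $x_j$ directly precedes $x_1$, and on changing $e_1$ if $x_1$ comes first. There is a similar identity for each argument. Linearizing in $t$, we see that $E(t_1,\dots,t_n)z$ is marginal provided that all $t_{i_1}\cdots t_{i_k}z$, with $0\le k<n$ and distinct indices, are marginal.

Let $Z=\{z:Wz\subseteq\Sm_A(f)\}$. By \eqref{NH}, with every $u$ empty, $V^{n^2}Z\subseteq\Sm_A(f)$. So $Z$ is a left ideal. The ideal $ZA_1$ lies in $Z+[Z,A]\subseteq\Sm_A(f)$, whence $Z\subseteq\Imr_A(f)$. The reverse inclusion is clear.
\end{proof}

For arbitrary algebras and multilinear polynomials, the two properties in Problem B turn out to coincide.

\begin{thm}\label{critB}
For a multilinear polynomial $f$ of degree $n$, the following are equivalent:
\begin{enumerate}
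\item $f$ is marginally perfect;
\item $f$ is marginally concise;
\item $M_{n,n+1}$ is redundant.
\end{enumerate}
\end{thm}

\begin{proof}
In each spanning element of a consequence space other than $M_{n,n+1}$, at least one of $x_n,x_{n+1}$ is by itself an argument of $f$. These spaces therefore vanish when $x_n$ and $x_{n+1}$ are evaluated at marginal elements. So (3) implies (1). We have seen that (1) implies (2).

Suppose that (3) fails. Choose a linear form $\lambda$ on $P_{n+1}$ that is nonzero on $M_{n,n+1}$ and vanishes on the other consequence spaces. On the free algebra with generators $b_1,\dots,b_{n-1}$ and $y_i,z_i$ for $i\ge1$, define
$$\Lambda(p(b_1,\dots,b_{n-1},y_i,z_i))=\lambda(p)\qquad(p\in P_{n+1}),$$
and let $\Lambda$ vanish on all other words. In $A=A_\Lambda$, a value of $f$ on words is zero unless these words are $b_1,\dots,b_{n-1}$ together with some $y_iz_i$ or $z_iy_i$. So every word other than the $b_j$, $y_iz_i$ and $z_iy_i$ is marginal. The differences $y_iz_i-y_1z_1$ and $z_iy_i-z_1y_1$ are marginal too. Hence $\Sm_A(f)$ has codimension at most $n+1$.

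An ideal of finite codimension contains some $y=\sum\alpha_iy_i$ with $\alpha_j\ne0$ for some $j$. It then contains $yz_j$ and $z_jy$. If it lay in $\Sm_A(f)$, both $y_jz_j$ and $z_jy_j$ would be marginal. This is impossible, since $\lambda(M_{n,n+1})\ne0$. So (2) fails.
\end{proof}

We can now answer the three special questions that close Section 3 of \cite{JRS}. Zheng and Zhu \cite{ZZ} recently showed that, in characteristic zero, $\Sm_A(s_n)$ is a subalgebra when $A$ is spanned by the nontrivial paths of a finite quiver. Part (2) shows that this does not extend to all algebras.

\begin{thm}\label{famB}
\begin{enumerate}
\item Over any field, there is an outer Lie commutator that is neither marginally perfect nor marginally concise.
\item In characteristic zero, $s_n$ is marginally perfect, or marginally concise, if and only if $n\le2$.
\item In characteristic zero, every Engel polynomial is marginally perfect.
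\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $f=[h,w]$, where $h=[x,g_3]$ and $w=[v,v']$, and $v,v'$ are left-normed commutators of length $14$. All indeterminates are distinct, so $n=37$.

Let $D$ be the algebra of $\mathbb Z\times\mathbb Z$ matrices with finitely many nonzero diagonals. In $D$, put
$$a_i=\sum_{j\equiv i}e_{j,j+1}\ \ (0\le i\le3),\quad t=\sum_{j\text{ odd}}e_{jj},\quad y_0=\sum_{j\equiv0}e_{jj},\quad z=\sum_j\lfloor j/4\rfloor e_{jj},$$
with congruences modulo $4$. Call a matrix {\em periodic} if it is unchanged when both indices are shifted by $4$. The form $\mu(X)=\sum_{j=0}^3X_{j,j+4}$ satisfies $\mu(XY)=\mu(YX)$ for periodic $X,Y$. Identify $D$ with $D\otimes1$ in $D\otimes M_3(K)$, and put
$$y=y_0\otimes e_{11},\qquad b=1\otimes e_{12},\qquad b'=1\otimes e_{23},\qquad s=1\otimes e_{22}.$$
Evaluate $x_{37}$ at $y$ and $x_{38}$ at $z$. Evaluate the other indeterminates at $a_0,\dots,a_3,b,b'$, four copies of $t$, and $26$ copies of $s$. Let $\lambda$ be $\mu$ applied to the $(1,3)$ entry of this evaluation.

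Consider a spanning element of a consequence space on which $\lambda$ is nonzero. The letters $t,y,z,s$ commute with each other. So each of the six innermost commutators of $f$ contains exactly one of $a_0,\dots,a_3,b,b'$. There are $12$ letters other than $s$, and at most one argument is a product. Hence each of $v,v'$ has an argument equal to $s$. Since $s$ commutes with every letter except $b$ and $b'$, each of $v,v'$ contains one of $b,b'$. Thus $w\in D\otimes e_{13}$. This space is annihilated on both sides by $D\otimes e_{22}$, so all copies of $s$ occur in $w$.

The value of $g_3$ now has first tensor factor $u=[p,p']$, where $p$ and $p'$ lie on the second superdiagonal. Therefore $p$ commutes with $t$, the matrix $u$ commutes with every periodic diagonal matrix, and $[z,u]=-u$. As $h\ne0$, the argument $x$ must contain $z$. Then $p$ and $p'$ are periodic, and
$$\mu(u)=0,\qquad\mu(tu)=\mu([t,p]p')=0.$$

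If $g_3$ contained nine letters, the $(1,3)$ entry would be a scalar multiple of $u$. So $g_3$ contains eight, and one letter, $t$ or $y$, is unaccounted for. This letter is an outside factor, or lies in $w$, or multiplies $z$. If it is $t$, the $(1,3)$ entry is a scalar multiple of $tu$. If it is $y$ and does not multiply $z$, then $h=-u\otimes1$ commutes with $w$, which is a scalar multiple of $1\otimes e_{13}$ or of $y_0\otimes e_{13}$. The only remaining possibility is that $x$ is the product of $y$ and $z$.

So $\lambda$ vanishes on every consequence space except $M_{37,38}$. Finally, take $x=yz$, $u=g_3(a_0,t,a_1,t,a_2,t,a_3,t)=\pm[a_0a_1,a_2a_3]$, $v=[b,s,\dots,s]$ and $v'=[b',s,\dots,s]$. Then $\lambda$ takes the value $\pm\mu(y_0u)=\pm1$. Theorem \ref{critB} applies.

(2) The marginal subspaces of $s_1$ and $s_2$ are $0$ and the centre. Let $n\ge3$, and write $y=x_n$, $z=x_{n+1}$ and $N=n-1$. For a monomial $w\in P_{n+1}$, let $i,j,k$ be the numbers of letters before, between and after the two letters $y,z$. Define
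$$\theta(w)=\pm\sgn(w)(-\alpha)^i\beta^j\gamma^k\in K[\alpha,\beta,\gamma],$$
with the plus sign exactly when $y$ precedes $z$. Then $\theta$ is unchanged on interchanging $y$ and $z$. So it annihilates every spanning element in which $y$ and $z$ are both arguments of $s_n$.

Let $h_r$ denote the complete homogeneous symmetric polynomial of degree $r$, and put
$$H=h_N(\alpha,\beta,\gamma)+h_N(\alpha,-\beta,\gamma)-h_N(\alpha,\gamma).$$
Up to sign and interchanging $y$ and $z$, the remaining spanning elements are listed below, with $a$ standing for another indeterminate. Rule $(*)$ gives their images, up to nonzero scalars:
\begin{align*}
y\,s_n(z,\dots)&\mapsto h_N(\beta,\gamma),\\
s_n(y,\dots)\,z&\mapsto h_N(\alpha,-\beta),\\
s_n(ay,z,\dots)&\mapsto-\alpha h_{N-1}(\alpha,\beta,\gamma)+\beta h_{N-1}(\alpha,-\beta,\gamma)=h_N(\beta,\gamma)-H,\\
s_n(ya,z,\dots)&\mapsto\beta h_{N-1}(\alpha,\beta,\gamma)+\gamma h_{N-1}(\alpha,-\beta,\gamma)=H-h_N(\alpha,-\beta),\\
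s_n(yz,\dots)&\mapsto h_N(\alpha,\gamma).
\end{align*}
If $M_{n,n+1}$ were redundant, we would have
$$h_N(\alpha,\gamma)=c_1h_N(\beta,\gamma)+c_2h_N(\alpha,-\beta)+cH$$
for some scalars. Since $N\ge2$, setting $\beta=0$ gives $c=1$ and $c_1=c_2=0$. But $H\ne h_N(\alpha,\gamma)$, because $\beta^2\gamma^{N-2}$ has coefficient $2$ in $H$.

(3) Let $e(x,y)=[x,y,\dots,y]$, with $n$ copies of $y$. Since $\Sm_A(e)$ is a Lie ideal, it suffices to show that it contains the square of each of its elements $z$. The identity $e(xy,y)=e(x,y)y$ gives $e(zy,y)=0$, and so
$$e(z^2,y)=e(z(y+z),y)=e(z(y+z),y+z)=0.$$
This deals with the first argument. For the second, let $e'(x,y;u)$ be the derivative of $e(x,y)$ with respect to $y$ in the direction $u$. Left and right multiplication by $y$ commute, and differentiating the $n$th power of their difference gives
$$e'(x,y;y^2)=n\big(y\,e(x,y)+e(x,y)\,y\big).$$
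Replace $y$ by $y+\alpha z$, where $\alpha\in K$. As $z$ is marginal, the left side becomes $e'(x,y;(y+\alpha z)^2)$, and the right side has degree at most one in $\alpha$. Hence $e'(x,y;z^2)=0$ for all $x,y$, and $z^2$ is marginal.
\end{proof}

\section{Comparing verbal and marginal subspaces}

The last problem of \cite{JRS} asks for a converse to Stewart's theorem.

\begin{probC}
For which $A$ and $f$ does $\dim\Sv_A(f)<\infty$ imply $\dim A/\Sm_A(f)<\infty$?
\end{probC}

It is shown there that the implication holds for residually finite-dimensional algebras and fails for certain infinitely generated ones. The finitely generated case is left open. In contrast with Problems A and B, finite generation is not enough. Our example imitates Hall's finitely generated centre-by-metabelian groups \cite{PH}.

\begin{prop}
Let $f=[x_1,x_2][x_3,x_4]$. Over any field, there is a $3$-generator algebra $A$ in which $\Iv_A(f)$ is one-dimensional and $\Sm_A(f)$ has infinite codimension.
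\end{prop}

\begin{proof}
Define a linear form on $K[T]$ by $\varphi(T^i)=1$ if $i$ is a power of $2$, and $\varphi(T^i)=0$ otherwise. This sequence satisfies no linear recurrence, so $\ker\varphi$ contains no nonzero ideal. Let
$$A=\begin{pmatrix}0&K[T]&K\\0&TK[T]&K[T]\\0&0&0\end{pmatrix},$$
with matrix multiplication, except that $(ge_{12})(he_{23})=\varphi(gh)e_{13}$. This is an associative algebra, generated by $e_{12}$, $e_{23}$ and $t=Te_{22}$. Commutators are strictly upper triangular, so all values of $f$ lie in the ideal $Ke_{13}$. Moreover,
$$f(ge_{12},t,t,he_{23})=\varphi(T^2gh)e_{13}.$$
For each $g\ne0$ this is nonzero for some $h$. Thus $\Sm_A(f)\cap K[T]e_{12}=0$.
\end{proof}

Hall's own version of this question assumed a maximal condition. Under such a hypothesis the answer for algebras of characteristic zero is positive. We call $A$ {\em Noetherian} if $A_1$ is left and right Noetherian.

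\begin{thm}
Suppose that $K$ has characteristic zero and $A$ is Noetherian or semiprime, or that $K$ is arbitrary and $A$ is finitely generated and Noetherian. For every polynomial $f$, if one of the spaces
$$\Sv_A(f),\qquad\Iv_A(f),\qquad A/\Sm_A(f),\qquad A/\Imr_A(f)$$
is finite-dimensional, then all four are.
\end{thm}

\begin{proof}
By Stewart's theorem, each of the four conditions implies that $S=\Sv_A(f)$ is finite-dimensional. We may assume that $I=\Iv_A(f)\ne0$, and $A$ is then a PI-algebra. An ideal that meets $I$ trivially is marginal. So it suffices to find an ideal $J$ of finite codimension in $A_1$ with $J\cap I=0$.

First let $K$ have characteristic zero, so that $I=A_1S=SA_1$. Let $R$ be the quotient of $A_1$ by the left annihilator of $I$. By Proposition \ref{oneverbal}, every element of $R$ is algebraic of degree at most $r=N\dim S$. By Kaplansky's theorem, each primitive quotient of $R$ is simple and finite-dimensional over its centre. That centre is finite over $K$, by the primitive element theorem. There are at most $r$ primitive ideals, since otherwise a quotient of $R$ would contain $K^{r+1}$, which has an element of degree $r+1$. So the Jacobson radical of $R$ has finite codimension. It is nil of bounded index, and hence nilpotent by the Nagata--Higman theorem.

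If $A$ is semiprime, let $J$ be the preimage of this radical. Then $J\cap I$ is a nilpotent ideal of $A$, so it is zero, as required. If $A$ is Noetherian, then $R$ is finite-dimensional, and so is $I=A_1S$. For finitely generated $A$ in any characteristic, $I$ is finite-dimensional by Theorem \ref{verbal}.

It remains to find $J$ when $A$ is Noetherian and $I$ is finite-dimensional. Choose a left ideal $L$ of $A_1$ maximal subject to $L\cap I=0$. Then $A_1/L$ has essential socle. Jategaonkar \cite{Jat} proved that a finitely generated module with essential socle over a fully bounded Noetherian ring, and in particular over a Noetherian PI-ring, has finite length. So $L$ contains a finite product $Q$ of primitive ideals. By Kaplansky's theorem, $C=A_1/Q$ is left and right Artinian. It contains a copy of $I$ as an ideal.

Write $1=\sum e_i$ with primitive orthogonal idempotents $e_i\in C$, and let $e$ be the sum of those for which $e_iCe_i$ is finite-dimensional. Each $e_iCe_j$ has finite length over both $e_iCe_i$ and $e_jCe_j$. Also, a local Artinian algebra with a nonzero finite-dimensional module is itself finite-dimensional. It follows that $e$ is central, that $eC$ is finite-dimensional, and that $(1-e)I=0$. We take $J$ to be the preimage of $(1-e)C$.
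\end{proof}

We have not classified the standard polynomials in positive characteristic, although Theorems \ref{critA} and \ref{critB} reduce each case to a finite computation. Nor have we decided whether Engel polynomials are marginally perfect in positive characteristic.

\end{document}
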